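# Independence-preserving maps of the plane: the three-parameter classification and automatic regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map $F(x,y)=(u,v)$ preserves independence if it sends some pair of independent random variables to another independent pair. We study diffeomorphisms between open rectangles whose four partial derivatives never vanish. We classify all real-analytic maps of this kind that preserve a family of product measures with three parameters, the largest possible number. This solves a problem posed by Gyotoku. Every such map comes from a pair of possibly degenerate conics, by the construction that produces the quadrirational Yang–Baxter maps. We also prove that, for every smooth map of this kind, all non-degenerate laws whose independence is preserved have smooth positive densities.

## 1. Introduction

Let $I_1,\dots,I_4$ be open intervals and $\Omega=I_1\times I_2$. Call a $C^\infty$ diffeomorphism
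$$F:\Omega\to I_3\times I_4,\qquad F(x,y)=(u,v),$$
**admissible** if $u_x,u_y,v_x,v_y$ never vanish. We also write $(x_1,x_2,x_3,x_4)=(x,y,u,v)$ and regard these as functions on $\Omega$. Their differentials are pairwise linearly independent.

The map $F$ sends $e^{\eta_1(x)+\eta_2(y)}dx\,dy$ to a multiple of $e^{\eta_3(u)+\eta_4(v)}du\,dv$ exactly when
$$\eta_1(x)+\eta_2(y)-\eta_3(u)-\eta_4(v)=\log|\det DF|+\text{const}.\tag{1}$$
Consider the smooth solutions of (1), with each $\eta_i$ taken modulo constants. If there are any, they form an affine space. We say that $F$ **has three parameters** if this space is nonempty and has dimension three.

Two maps are **equivalent** if they are related by analytic reparametrizations of the four variables separately, exchange of the inputs, exchange of the outputs, and inversion. Having three parameters is invariant under equivalence.

### Previous results

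*Examples.* The classical three-parameter examples are those of Kac and Bernstein (Gaussian laws), Lukacs (gamma laws), and Matsumoto and Yor. Others are due to Koudou and Vallois [KV] and to Hamza and Vallois [HV].

Sasada and Uozumi [SU], extending work of Croydon and Sasada, found three-parameter families for the following quadrirational Yang–Baxter maps [ABS, PSTV]:
$$H_I^+=\Big(\frac y\alpha\,\frac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\ \frac x\beta\,\frac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\Big),$$
$$H_{II}^+=\Big(\frac y\alpha\,\frac{\beta+\alpha x+\beta y}{1+x+y},\ \frac x\beta\,\frac{\alpha+\alpha x+\beta y}{1+x+y}\Big),$$
$$H_{III}^A=\Big(\frac y\alpha\,\frac{\alpha x+\beta y}{x+y},\ \frac x\beta\,\frac{\alpha x+\beta y}{x+y}\Big).$$
They asked why Yang–Baxter maps and independence preservation are related, calling this "the most important and fundamental question".

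*Classification of maps.* This has been carried out within special families depending on one unknown function, in [KV] and by Chaumont and Noack [CN].

The strongest general result is due to Gyotoku [G]. He identified differences of solutions of (1) with abelian relations of the 4-web $(x,y,u,v)$, and deduced from Bol's bound that there are at most three parameters. He posed the problem of classifying all analytic maps with three parameters, and conjectured that web geometry could solve it [G, end of §2]. He also constructed maps with at least two parameters that depend on arbitrary functions.

*Regularity of laws.* Characterizations with no assumption on the laws have been proved one family of maps at a time. The cases $H_{III}^A$, $H_{II}^+$ and $H_I^+$ are the main results of [LW], [KW] and [KLPW], respectively. The general theorem of [G] assumes that the laws are equivalent to Lebesgue measure.

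### New results

**Theorem A (classification).** *A real-analytic admissible map has three parameters if and only if it is equivalent to one of the following. The maps in* (i) *act on $\mathbb R^2$, and the others act on $(0,\infty)^2$.*

- (i) $(x+y,\ x+\lambda y)$, *with $\lambda\ne0,1$.*
- (ii) $(x+y,\ x/y)$.
- (iii) $K_{\rho,\sigma}=\Big(x+y+\rho xy,\ \dfrac{y(1+\rho x)}{x(\sigma+x+y+\rho xy)}\Big)$, *with $\rho,\sigma\ge0$.*
- (iv) $\Big(\dfrac{y}{1+x},\ \dfrac{x(1+x+y)}{1+x}\Big)$.
- (v) $H_I^+$, $H_{II}^+$ *or* $H_{III}^A$, *with $\alpha,\beta>0$ and $\alpha\neq\beta$.*

Up to equivalence, (iii) is the Koudou–Vallois list. It includes the Matsumoto–Yor map $K_{0,0}$ and the beta map $K_{1,1}$. Map (iv) is that of [HV]. Thus the known examples are the only ones.

No rationality or integrability is assumed. The proof shows that three parameters force $x,u$ and $y,v$ to be the intersections of a moving line with two possibly degenerate conics. This is the construction of Yang–Baxter maps in [ABS], so it answers the question of [SU] in the three-parameter case.

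**Theorem B (automatic regularity).** *Let $F$ be any admissible map. Let $X,Y$ be independent, with values in $I_1,I_2$, and not both almost surely constant. If the coordinates of $(U,V)=F(X,Y)$ are independent, then $X,Y,U,V$ have strictly positive $C^\infty$ densities on $I_1,\dots,I_4$. The densities are analytic if $F$ is.*

So (1) captures all non-degenerate probability solutions. Together with Bol's bound, this reduces the characterizations in [LW, KW, KLPW] to exhibiting their three-parameter families. Section 8 applies the two theorems to a second conjecture of [G] and to a problem of [KV].

### Method

The central idea for Theorem A comes from Chaumont and Noack's classification of stationary polymers [CN]. They treat the map as the unknown in (1). They then continue a consequence of (1) beyond the physical domain, to a place where the Jacobian vanishes, and read off a constraint on the map.

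We do this for a general map. Lie's theorem supplies a quartic curve on which to continue the equation (§3). Continuing it to a tangent line forces the quartic to split (§4). The real geometry of the pieces gives the list (§§5–6). Theorem B has a separate measure-theoretic proof (§7).

## 2. Abelian relations

In §§2–6, $F$ is analytic and admissible. This section is classical; see [PP].

**Lemma 1.** *Let $x_1,\dots,x_4$ be analytic functions of two variables with pairwise independent differentials. Suppose $\sum_i h_i(x_i)=\Theta$, where the $h_i$ are smooth and $\Theta$ is analytic. Then $\xi=(h_i'(x_i),h_i''(x_i))_{i\le4}$ satisfies a system*
$$d\xi=M\xi+N.\tag{2}$$
*The coefficients of $M,N$ are polynomials in the derivatives of the $x_i$ and of $\Theta$, and in the reciprocals of the six Jacobians of the pairs $(x_i,x_j)$. If $\Theta$ is constant, then $N=0$. In particular, the $h_i$ are analytic.*

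*Proof.* Differentiating $k$ times gives an identity between binary forms of degree $k$:
$$\sum_i h_i^{(k)}(x_i)\,(dx_i)^k=D^k\Theta+\big(\text{terms linear in the }h_i^{(j)},\ 1\le j<k\big).\tag{3}$$
By the Vandermonde determinant, any $k+1$ of the forms $(dx_i)^k$ are linearly independent. For $k=3$, Cramer's rule therefore expresses all the $h_i'''$ in terms of $\xi$. This gives (2). On a line, (2) is a linear ODE with analytic coefficients, so the $h_i$ are analytic. ∎

An *abelian relation* is a solution with $\Theta$ constant, each $h_i$ being taken modulo constants. Let $\mathcal A$ be the space of abelian relations of $F$.

By (2), a relation is determined by $\xi(z)$ at any one point $z\in\Omega$. By (3), its first derivatives at $z$ lie in the two-dimensional space
$$E_1=\Big\{a\in\mathbb R^4:\sum a_i\,dx_i=0\Big\}.$$
If they all vanish, its second derivatives lie in the one-dimensional space
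$$E_2=\Big\{b\in\mathbb R^4:\sum b_i\,(dx_i)^2=0\Big\}.$$
This proves Bol's bound $\dim\mathcal A\le3$. If equality holds, then at every $z$ the map $\mathcal A\to E_1$ is onto, and its kernel maps isomorphically to $E_2$.

A nonzero vector of $E_1$ has at most one zero coordinate. A nonzero vector of $E_2$ has none.

## 3. The quartic

Assume now that $F$ has three parameters, so $\dim\mathcal A=3$. We use Poincaré's construction and the following theorem.

**Lie's theorem** (the converse of Abel's theorem; [PP, Chapter 4]). *Let $\gamma_1,\dots,\gamma_4$ be germs of smooth complex curves in $\mathbb{CP}^2$ that meet a line $\ell_0$ transversally at four distinct points. For lines $\ell$ near $\ell_0$, put $P_i(\ell)=\gamma_i\cap\ell$. If nonzero holomorphic 1-forms $\omega_i$ on $\gamma_i$ satisfy $\sum P_i^*\omega_i=0$, then the four germs lie on an algebraic curve of degree four.*

Choose a basis of $\mathcal A$. Let $Z_i:I_i\to\mathbb R^3$ list the derivatives of the $i$-th components of the three basis relations.

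At each $z$, the matrix with columns $Z_i(x_i)$ has row space $E_1$. So these four vectors are pairwise independent and span a plane. The points
$$P_i=[Z_i(x_i)]\in\mathbb{RP}^2$$
are therefore distinct and lie on a line $\ell(z)$.

A linear form defining $\ell(z)$ corresponds to a nonzero relation whose first derivatives vanish at $z$. All four second derivatives of this relation are nonzero. Hence each $P_i:I_i\to\mathbb{RP}^2$ is an immersion transverse to $\ell(z)$. In particular, $z\mapsto\ell(z)$ is a local diffeomorphism.

Fix $z_0$ and put $\ell_0=\ell(z_0)$. Apply Lie's theorem to the complexified germs, using a relation with all $h_i'\ne0$ at $z_0$. We obtain a quartic $C$.

By analyticity, $P_i(I_i)$ lies in one irreducible component $C_i$. This component is real, since it has infinitely many real points. A generic line near $\ell_0$ meets $C$ in exactly the four distinct points $P_i$. Thus $C$ is reduced, and each component $D$ satisfies
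$$\deg D=\#\{i:C_i=D\}.\tag{4}$$
By transversality, no $\ell(z)$ is a component. Bézout's theorem now gives:

**(T)** *For every $z\in\Omega$, the line $\ell(z)$ meets $C$ exactly in $P_1,\dots,P_4$. These are distinct smooth points of $C$, and the intersections are transverse.*

## 4. The Jacobian forces the quartic to split

So far we have used only differences of solutions of (1). We now use the existence of a solution.

**Proposition 2.** *$C_1\ne C_2$ and $C_3\ne C_4$.*

*Proof.* **Step 1: the Jacobian.** Choose real affine coordinates $(t,s)$ in which the four points of $\ell_0\cap C$ are finite, and neither $\ell_0$ nor the tangents at these points are vertical. Let $\Phi(t,s)=0$ be the equation of $C$. Write lines as $s=p+qt$, with $\ell_0$ given by $(p_0,q_0)$. Let $t_i$ be the abscissa of $P_i$. It is a local coordinate on $I_i$.

Write $G(t)=\Phi(t,p+qt)=c(q)\prod_j(t-t_j)$. Implicit differentiation gives
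$$dt_i=-\frac{\Phi_s(P_i)}{G'(t_i)}\,(dp+t_i\,dq).\tag{5}$$
With $R=(t_1-t_3)(t_1-t_4)(t_2-t_3)(t_2-t_4)$, it follows that
$$dt_1\wedge dt_2=\frac{\Phi_s(P_1)\Phi_s(P_2)}{c^2R\,(t_1-t_2)}\,dp\wedge dq,\qquad
dt_3\wedge dt_4=\frac{\Phi_s(P_3)\Phi_s(P_4)}{c^2R\,(t_3-t_4)}\,dp\wedge dq.$$
So $\det DF$ equals $(t_1-t_2)/(t_3-t_4)$ times four factors, each depending on only one $t_i$. By (1) and Lemma 1, there are holomorphic germs $h_i$ on $C_i$ such that, for complex lines near $\ell_0$,
$$\frac{t_1-t_2}{t_3-t_4}=\pm\exp\sum_i h_i(P_i).\tag{6}$$

**Step 2: continuation of the $h_i$.** Let $E$ be the set of $p\in\mathbb C$ for which the line $s=p+q_0t$ fails to meet $C$ in four distinct affine points with $\Phi_s\ne0$. This set is algebraic and omits $p_0$, so it is finite.

Let $\Sigma$ consist of the points of $C$ at infinity and those with $s-q_0t\in E$. No component of $C$ is a line of slope $q_0$ or the line at infinity, so $\Sigma$ is finite. It contains all singular points of $C$ and misses $\ell_0$.

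Apply Lemma 1 to the logarithm of (6) in the variables $(p,q)$, and restrict (2) to $q=q_0$. This gives a linear ODE in $p$. By (5), its coefficients continue holomorphically along every path in $\mathbb C\setminus E$. The same is therefore true of its solution. Since $p=s-q_0t$ is a local coordinate at every point of $C\setminus\Sigma$, each $h_i$ continues holomorphically along every path in $C_i\setminus\Sigma$.

**Step 3: moving to a tangent line.** Suppose $C_1=C_2=D$. Then $\deg D\ge2$. In characteristic zero, all but finitely many tangents of $D$ meet $C$ doubly at one smooth point and transversally elsewhere. Also, only finitely many of them pass through any given point. So there is a non-vertical line $\ell_*$ that misses $\Sigma$ and cuts out the divisor
$$2P_*+P'+P''$$
on $C$, with $P_*\in D$ and $P_*,P',P''$ distinct.

Let $B$ be the set of non-vertical complex lines that miss $\Sigma$ and meet $C$ in four distinct points. It is Zariski open and contains $\ell_0$. The ordered pairs of distinct points of $D$ that span a line in $B$ form a nonempty Zariski open subset $W$ of the irreducible variety $D\times D$. Hence $W$ is path connected.

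Take a path in $B$ converging to $\ell_*$. Along it, two intersection points, both on $D$, converge to $P_*$. Join $(P_1,P_2)(\ell_0)$ within $W$ to the initial position of these two points. We obtain a path of lines starting at $\ell_0$ along which
$$P_1,P_2\to P_*,\qquad \{P_3,P_4\}\to\{P',P''\}.$$

Each $P_i$ follows a path in $C_i\setminus\Sigma$, including its endpoint. By Step 2, identity (6) persists and every $h_i(P_i)$ stays bounded. But the left side of (6) tends to zero, a contradiction. Applying the argument to $F^{-1}$ gives $C_3\ne C_4$. ∎

By (4), every component of $C$ is now a line or a smooth conic, and each conic carries one input and one output.

## 5. The real arcs

Each $C_i(\mathbb R)$ is a circle. The next lemma also holds after exchanging inputs, exchanging outputs, or inverting $F$.

**Lemma 3.**

- (a) *$P_i$ is a diffeomorphism of $I_i$ onto an open arc $A_i\ne C_i(\mathbb R)$.*
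- (b) *If $e\in\partial A_1$ and $C_2$ is not a line through $e$, then $e\in\partial A_k$ for some $k\in\{3,4\}$ with $C_k\neq C_1$.*
- (c) *$A_i$ is a connected component of $C_i(\mathbb R)\setminus\operatorname{Sing}C$.*
- (d) *If $C_1=C_3$, then $A_1$ and $A_3$ are disjoint, and each has two distinct endpoints.*
- (e) *If $C_1,C_2$ are conics and $e\in\partial A_1\cap\partial A_2$, then they are tangent at $e$.*

*Proof.* (a) An immersion of an interval into a circle is injective if it is not onto. So it suffices to show that $P_1$ is not onto. If $C_1$ is a line, then $C$ contains a second real line, and by (T) the map $P_1$ omits their intersection.

Suppose $C_1$ is a conic and $P_1$ is onto. Fix $P_2$, which is not on $C_1$. If $P_2$ is outside $C_1$, some real tangent of $C_1$ passes through it. If $P_2$ is inside, the tangent line of $C_2$ at $P_2$ meets $C_1(\mathbb R)$. In both cases some line $P_1P_2$ violates (T).

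We can now view $F$ as a homeomorphism $A_1\times A_2\to A_3\times A_4$. This implies:

**(P)** *If $P_1$ or $P_2$ tends to an endpoint of its arc, then along a subsequence so does $P_3$ or $P_4$.*

(b) There are infinitely many lines $eP_2$ with $P_2\in A_2$. Choose one that is not tangent to $C_1$ at $e$ and contains no endpoint of any arc other than $e$. Fix this $P_2$ and let $P_1\to e$. By (P), some output $P_k$ tends to an endpoint, which must be $e$. If $C_k=C_1$, the limiting line would be tangent to $C_1$ at $e$. Hence $C_k\ne C_1$.

(c) By (T), $A_1$ contains no singular point. By (b), each endpoint of $A_1$ lies on a second component of $C$, and so is singular.

(d) For a point $P$ off the conic, let $\iota_P$ be the involution that exchanges the ends of each chord through $P$. If $P\in A_2$, then $\iota_P(A_1)\subset A_3$. If $A_1=A_3$, then $\iota_P$ is a continuous involution of an interval and has a fixed point. This contradicts $P_1\ne P_3$. The claims now follow from (c).

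(e) Suppose the conics cross transversally at $e$. Let $P_1,P_2\to e$. By varying the ratio of their speeds, we obtain infinitely many limiting lines through $e$. Choose one that is tangent to neither conic and contains no other common point of them. Then $P_3,P_4$ tend to smooth points of $C$, contradicting (P) and (c). ∎

## 6. Proof of Theorem A

We choose projective coordinates on the four arcs and compute $F$ from collinearity.

### 6.1. Two conics

We may assume $C_1=C_3=Q$ and $C_2=C_4=Q'$. By Lemma 3(b) and (d),
$$\partial A_1=\partial A_4=\{a,b\},\qquad \partial A_2=\partial A_3=\{c,d\},$$
with $a\ne b$ and $c\ne d$. Choose projective coordinates $x,u$ on $Q$ and $y,v$ on $Q'$ so that each arc is $(0,\infty)$ in its own coordinate. Arrange that $x,v$ take the values $0,\infty$ at $a,b$, and that $y,u$ take these values at $c,d$.

For $e\in Q\cap Q'$, projection from $e$ is a projective isomorphism $\pi_e:Q\to Q'$. It fixes every other common point. It also fixes $e$ if the conics are tangent there. Write its graph as $N_e(x,y)=0$, with $N_e$ of bidegree $(1,1)$. By (T), $N_e$ has no zero in $(0,\infty)^2$.

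As a rational function on $Q\times Q'$, the output $u$ has degree one in $x$ and degree two in $y$. It can vanish only when the line $P_1P_2$ passes through $c$. It vanishes on $\{y=0\}$ and on $\{N_c=0\}$, but not identically on $\{P_1=c\}$. Comparing degrees shows that both zeros are simple. The same reasoning applies to the poles of $u$, and to $v$. Therefore
$$u=\text{const}\cdot y\,\frac{N_c}{N_d},\qquad v=\text{const}\cdot x\,\frac{N_a}{N_b}.\tag{7}$$
The constants can be adjusted by rescaling $u$ and $v$.

*Suppose $a,b,c,d$ are distinct.* After rescaling $x$ and $y$, their $(x,y)$-coordinates are
$$a=(0,-1),\quad b=(\infty,-1/\beta),\quad c=(-1,0),\quad d=(-1/\alpha,\infty),$$
with $\alpha,\beta>0$. Each $N_e$ is determined by the three other points:
$$N_c=\beta+\alpha x+\beta y+\alpha\beta xy,\qquad N_d=1+x+y+\beta xy,$$
$$N_a=\alpha+\alpha x+\beta y+\alpha\beta xy,\qquad N_b=1+x+y+\alpha xy.$$
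So (7) is $H_I^+$.

*Suppose exactly one endpoint is shared.* Normalize so that $b=d=(\infty,\infty)$, $a=(0,-1)$ and $c=(-1,0)$. By Lemma 3(e), the conics are tangent at $b$. Hence
$$N_b=1+x+y,\qquad N_c=1+\kappa x+y,\qquad N_a=\kappa'+\kappa'x+y,$$
with $\kappa,\kappa'>0$. The differentials of $\pi_a$ and $\pi_c$ at $b$ are both the identity of the common tangent line. So $\kappa=\kappa'$, and (7) is $H_{II}^+$ with $(\alpha,\beta)=(\kappa,1)$.

*Suppose both endpoints are shared.* Take $a=c=(0,0)$ and $b=d=(\infty,\infty)$. Both are tangencies, so $\pi_a$ and $\pi_b$ fix both points. After rescaling, $N_b=x+y$ and $N_a=\kappa x+y$ with $\kappa>0$. This is $H_{III}^A$.

In all three cases $\alpha\ne\beta$, because otherwise $u_x=0$.

### 6.2. A conic and two lines

We may assume that $C_1=C_3=Q$ and that $C_2,C_4$ are lines meeting at $O$. Let $t,t'$ be the values at $P_1,P_3$ of a projective parameter on $Q$.

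We use the following fact about the point where the chord $tt'$ meets a line $L$.

- If $L$ meets $Q$ at the zero and the pole of a Möbius function $M$, then $M(t)M(t')$ is a projective coordinate of that point.
- If $L$ is tangent to $Q$ at the pole of $M$, then $M(t)+M(t')$ is such a coordinate.

Indeed, on the parabola $(t,t^2)$ the chord has intercept $-tt'$ and slope $t+t'$.

**Case 1: $O\in Q$.** Put $O$ at $t=\infty$. If $C_2$ were tangent there, Lemma 3(c) would make $t+t'$ range over all of $\mathbb R$ for fixed $t$. This would allow $t'=t$, contrary to (T). The same argument applies to $C_4$.

So we may assume that $C_2$ and $C_4$ meet $Q$ again at $0$ and $-1$. Their coordinates $tt'$ and $(t+1)(t'+1)$ each range over a half-line ending at $0$. By Lemma 3(c), this forces $A_3=(0,\infty)$ and $A_1=(-\infty,-1)$. Put $x=-1-t$ and $u=t'$. After sign changes,
$$y=(1+x)u,\qquad v=x(1+u).$$
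This is (iv).

From now on $O\notin Q$. By Lemma 3(b), $O$ is an endpoint of $A_2$ if and only if it is an endpoint of $A_4$. Every other endpoint of $A_2$ is an endpoint of $A_3$, and every other endpoint of $A_4$ is an endpoint of $A_1$.

**Case 2: $O$ is not an endpoint.** Then $\partial A_2=\partial A_3=C_2\cap Q$ and $\partial A_4=\partial A_1=C_4\cap Q$. These are four distinct real points.

Normalize so that $A_1=(0,\infty)$ and $\partial A_3=\{-1,-1/\alpha\}$, with $\alpha>0$ and $\alpha\neq1$. Put $x=t$ and $u=-(1+t')/(1+\alpha t')$. Then $u$ ranges over $(0,\infty)$ and $t'=-(1+u)/(1+\alpha u)$. After sign changes, the coordinates on the two lines are
$$y=u\,\frac{1+x}{1+\alpha x},\qquad v=x\,\frac{1+u}{1+\alpha u}.\tag{8}$$
In the variables $(x,\alpha y,u,\alpha v)$, this is $H_I^+$ with $\beta=1$.

**Case 3: $O$ is an endpoint of both $A_2$ and $A_4$.** Projection from $P_1$ is a bijection $C_2(\mathbb R)\to Q(\mathbb R)$ that maps $A_2$ into $A_3$. By Lemma 3(d), $A_2$ therefore omits more than one point. So it has a second endpoint $a\in\partial A_3$. Similarly, $A_4$ has a second endpoint $c\in\partial A_1$.

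Put $b=\iota_O(a)$ and $d=\iota_O(c)$. Then $C_2\cap Q=\{a,b\}$ and $C_4\cap Q=\{c,d\}$ are disjoint sets. We allow $a=b$ and $c=d$.

The involution $\iota_O$ permutes the components of $Q(\mathbb R)\setminus\operatorname{Sing}C$. As $P_2\to O$, we have $P_3\to\iota_O(P_1)$. Hence $\iota_O(A_1)=A_3$, and so $\partial A_1=\{c,b\}$.

Normalize so that $c=0$, $b=\infty$ and $A_1=(0,\infty)$. Then $a=-1/\rho$ and $d=-\sigma$ with $\rho,\sigma\ge0$, where $\rho=0$ means $a=\infty$. Put $x=t$ and $u=\iota_O(t')\in(0,\infty)$.

The chord with parameters $u,t'$ always passes through $O$. Comparing it with the chord $x,t'$, the fact above shows that
$$y=\frac{u-x}{1+\rho x},\qquad v=\frac{1/x-1/u}{1+\sigma/u}$$
are projective coordinates on $C_2$ and $C_4$. For $y$, use $M(t)=1+\rho t$, or $M(t)=t$ if $\rho=0$. For $v$, use $M(t)=1+\sigma/t$, or $M(t)=1/t$ if $\sigma=0$.

As $P_2$ runs from $O$ to $a$, the output $u$ runs from $x$ to $\infty$. So $y$ ranges over $(0,\infty)$, and $F=K_{\rho,\sigma}$.

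### 6.3. Four lines

*Suppose all four lines are concurrent.* Send the common point to infinity. The arcs become four whole parallel lines. In affine coordinates $F$ is linear with nonzero entries, and rescaling gives (i).

*Suppose exactly three are concurrent.* By symmetry we may take $C_1,C_2,C_3$ to be vertical lines and $C_4$ to be the horizontal axis. The heights of $P_1,P_2,P_3$ satisfy a linear relation. After rescaling, it reads $u=x+y$, and $v=x/y$ is a projective coordinate on $C_4$. The arcs $A_1,A_2$ are half-lines ending at $0$. They have the same sign because $u\ne0$. This is (ii).

*Suppose no three are concurrent.* Take $C_1,\dots,C_4$ to be $s=0$, $t=0$, the line at infinity, and $t+s=1$. Write $\ell$ as $xt+ys=1$. Then
$$x,\qquad y,\qquad u=\frac xy,\qquad v=\frac{x-1}{y-1}$$
are projective coordinates on the four lines, each with singular values $0,1,\infty$.

Since $u\ne1$, we have $x\ne y$, and hence $u\ne v$. So $A_1\ne A_2$ and $A_3\ne A_4$ as intervals. This excludes $\{A_1,A_2\}=\{(-\infty,0),(1,\infty)\}$, for which both $u$ and $v$ are negative.

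Using the symmetries $x\leftrightarrow y$ and $(x,y)\mapsto(1-x,1-y)$, we may assume $x<0<y<1$. Put $x=-x'$ and $y=y'/(1+y')$. Then $(v-1,-1/u)=K_{1,1}(x',y')$.

This proves necessity.

### 6.4. Sufficiency

For (v), the three-parameter families are given by [SU, Theorem 1.1]. Admissibility and three independent relations are recorded in [G, §3.1].

Admissibility of (i)–(iv) follows by differentiation. Lebesgue measure gives a solution of (1) for (i). For (ii)–(iv), we have $|\det DF|=uv/(xy)$, so $dt/t$ in each variable gives a solution.

Put $\Lambda_\rho(t)=\rho^{-1}\log(1+\rho t)$ and $\Lambda_0(t)=t$. After taking logarithms of the multiplicative identities, each row below gives three independent abelian relations.

| Map | First | Second | Third |
|---|---|---|---|
| (i) | $x+y=u$ | $x+\lambda y=v$ | $(1-\lambda)(x^2-\lambda y^2)=v^2-\lambda u^2$ |
| (ii) | $x+y=u$ | $x=uv/(1+v)$ | $x/y=v$ |
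| (iii) | $\Lambda_\rho(x)+\Lambda_\rho(y)=\Lambda_\rho(u)$ | $\Lambda_\sigma(1/x)=\Lambda_\sigma(1/u)+\Lambda_\sigma(v)$ | $y(1+\rho x)/x=v(u+\sigma)$ |
| (iv) | $y/(1+x)=u$ | $x=v/(1+u)$ | $x+y=u+v$ |

Theorem A is proved. ∎

## 7. Proof of Theorem B

Let $m$ be the law of $(X,Y)$, and let $\mu_i$ be the law of $x_i$, viewed as a measure on $\mathbb R$.

Each output is strictly monotone in each input. So every pair $(x_i,x_j)$ with $i\ne j$ maps $\Omega$ diffeomorphically onto an open set. Let $n_{ij}$ be the pullback of $\mu_i\otimes\mu_j$ under this map. The hypothesis says that
$$m=n_{12}=n_{34}.$$

**Step 1: there are no atoms.** Suppose $\mu_1$ has an atom $x_0$. In the $(u,v)$-plane, $\{x=x_0\}$ is the graph of an injective function. By Fubini's theorem, the restriction of $\mu_3\otimes\mu_4$ to this graph is carried by a countable set. Hence $\mu_2$ is purely atomic. Repeating the argument shows that $\mu_1$ is purely atomic too, and so is $m$.

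The atoms of maximal mass form a finite set $M_1\times M_2$, with image $M_3\times M_4$. By strict monotonicity, $u$ attains its maximum on this set at exactly one point. So $|M_4|=1$. Similarly $|M_3|=1$, and there is a unique heaviest atom $z_0$.

Since $m$ is not a point mass, we can choose a heaviest atom $z$ among the remaining ones. It shares an input coordinate with $z_0$. Otherwise, replacing one of its coordinates by that of $z_0$ would give a heavier remaining atom. For the same reason, $z$ shares an output coordinate with $z_0$. Injectivity of the pairs $(x_i,x_j)$ gives $z=z_0$, a contradiction.

By symmetry, no $\mu_i$ has an atom.

**Step 2: $m\ll n_{ij}$ for every pair $i\neq j$.** Let $\{i,j,k,l\}=\{1,2,3,4\}$. Fix $z\in\Omega$. Let $B_r$ be the disc of radius $r$ about $z$, and put
$$a_i(r)=\mu_i([x_i(z)-r,x_i(z)+r]).$$
There is $L=L(z)>1$ such that, for all pairs and all small $r$,
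$$n_{ij}(B_r)\le a_i(Lr)\,a_j(Lr)\le n_{ij}(B_{L^2r}).$$
Regrouping the four factors gives
$$m(B_r)^2=n_{12}(B_r)\,n_{34}(B_r)\le n_{ij}(B_{L^2r})\,n_{kl}(B_{L^2r}).\tag{9}$$

We use Besicovitch's differentiation theorem. For any Radon measure $n$, the ratio $n(B_r)/m(B_r)$ converges $m$-a.e. to a finite limit, namely the density of the part of $n$ that is absolutely continuous with respect to $m$. Call this limit $D_{ij}$ when $n=n_{ij}$.

Taking $n$ to be Lebesgue measure gives $\liminf_{r\to0}m(B_r)/r^2>0$ for $m$-a.e. $z$. At such points,
$$\limsup_{r\to0}\frac{m(B_r)}{m(B_{L^2r})}\ge L^{-4},$$
since otherwise iteration would make $m(B_r)/r^2$ tend to zero along a geometric sequence.

Divide (9) by $m(B_{L^2r})^2$. We obtain $D_{ij}D_{kl}>0$ almost everywhere with respect to $m$. Since $n_{ij}\ge D_{ij}\,m$, it follows that $m\ll n_{ij}$.

**Step 3: absolute continuity.** We need a lemma in the spirit of Mattila's work on one-sided densities [M]. The one-sided Lebesgue differentiation theorem holds for every finite atomless measure on $\mathbb R$, because its distribution function transports it to Lebesgue measure.

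**Lemma 4.** *Let $\mu$ be a finite atomless measure on $\mathbb R$, let $K$ be closed, and let $M\ge1$ and $r_0>0$. Suppose*
$$\mu([y',y'+r/M])\le M\,\mu([y,y+r])\qquad(y,y'\in K,\ 0<r\le r_0).$$
*Then $\mu|_K$ is absolutely continuous.*

*Proof.* Otherwise there is a compact Lebesgue-null set $E\subset K$ with $\mu(E)>0$. Choose a right $\mu$-density point $y_0\in E$ of $E$, and put $J=[y_0,y_0+R]$ with $R\le r_0$. The components of $(y_0,y_0+R)\setminus E$ are intervals $(y_n,y_n+r_n)$ with $y_n\in E$ and $\sum r_n=R$.

For each $n$, cut $J$ into at most $2MR/r_n$ closed pieces of length at most $r_n/M$. In each piece that meets $E$, apply the hypothesis with $y=y_n$ and with $y'$ the leftmost point of $E$ in that piece. This gives
$$\mu(E\cap J)\le\frac{2M^2R}{r_n}\,\mu\big((y_n,y_n+r_n)\big).$$
Multiply by $r_n/R$ and sum over $n$. We get $\mu(E\cap J)\le2M^2\mu(J\setminus E)$. As $R\to0$, this contradicts the choice of $y_0$. ∎

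We may assume $u_y>0$. By Step 2, $(X,U)$ has a density $k$ with respect to $\mu_1\otimes\mu_3$. So for $\mu_1$-a.e. $x$, the map $u(x,\cdot)$ pushes $\mu_2$ forward to $k(x,\cdot)\mu_3$. One-sided differentiation gives, for $m$-a.e. $(x,y)$,
$$\lim_{r\downarrow0}\frac{\mu_2([y,y+r])}{\mu_3([u(x,y),u(x,y+r)])}=k(x,u(x,y))\in(0,\infty).$$

For $w\in I_3$ and $N\in\mathbb N$, let $K_{w,N}$ be the closed set of $y$ such that
$$N^{-1}\mu_3([w,w+r/N])\le\mu_2([y,y+r])\le N\mu_3([w,w+Nr])\qquad(0<r\le1/N).$$
The limit above shows that $Y\in\bigcup_NK_{U,N}$ almost surely. Each $K_{w,N}$ satisfies Lemma 4 with $\mu=\mu_2$, $M=N^2$ and $r_0=1/N$.

Let $\nu_w$ be the conditional law of $Y$ given $U=w$. For $\mu_3$-a.e. $w$, it is carried by $\bigcup_NK_{w,N}$. It also satisfies $\nu_w\ll\mu_2$, because $m\ll n_{23}$. By Lemma 4, $\nu_w$ is absolutely continuous. Hence so is $\mu_2=\int\nu_w\,\mu_3(dw)$.

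By symmetry, every $\mu_i$ has a density $f_i$.

**Step 4: continuity and positivity.** Regard $x,y$ as functions of $(u,v)$. Almost everywhere,
$$f_3(u)f_4(v)=G(u,v):=f_1(x)f_2(y)\,|\det DF^{-1}(u,v)|.\tag{10}$$
Choose a compact interval $W\subset I_4$ on which $f_4$ is not a.e. zero.

The maps $v\mapsto x(u,v)$ and $v\mapsto y(u,v)$ have nonzero derivatives and depend continuously on $u$ in $C^1(W)$. By Lusin's theorem, $u\mapsto G(u,\cdot)$ is therefore continuous for convergence in measure on $W$.

For a.e. $u$, the function $G(u,\cdot)$ lies on the ray $\{cf_4:c\ge0\}$. This ray is closed, and $c$ is a continuous coordinate on it. So $f_3$ has a continuous version. By symmetry all the $f_i$ do, and (10) then holds everywhere.

Let $S_i=\{f_i>0\}$. These sets are open, and $F(S_1\times S_2)=S_3\times S_4$. Suppose $S_3$ has a boundary point $u_0\in I_3$. Then for every $v\in S_4$, either $x(u_0,v)\in\partial S_1$ or $y(u_0,v)\in\partial S_2$. This covers the nonempty open set $S_4$ by two nowhere dense sets, which is impossible. Hence $f_3>0$ on $I_3$, and likewise for the other densities.

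**Step 5: smoothness.** Take logarithms in (10) and integrate against a test function $\chi(v)$ of integral one. In the terms containing $\log f_1$ and $\log f_2$, change the integration variable from $v$ to $x$ and to $y$, respectively. The variable $u$ then occurs only in smooth kernels. So $\log f_3$ is smooth, and by symmetry so are all the $\log f_i$. If $F$ is analytic, Lemma 1 shows that they are analytic. ∎

## 8. Two consequences

For a decreasing bijection $f$ of $(0,\infty)$, put
$$T_f(x,y)=\big(f(x+y),\ f(x)-f(x+y)\big).$$
Up to scaling, the functions listed in [KV, Theorem 2.2] are those defined by $f(\Lambda_\rho(t))=\Lambda_\sigma(1/t)$ with $\rho,\sigma\ge0$. By the table in §6.4, the corresponding map $T_f$ is equivalent to $K_{\rho,\sigma}$.

The following invariant separates these maps from the rest. Count the input–output pairs for which $(x_i,x_j):\Omega\to I_i\times I_j$ is onto. For any $T_f$ the count is at most one, because $u<f(x)$, $u<f(y)$ and $v<f(x)$. For (i), (iv) and (v), the pairs $(x,u)$ and $(y,v)$ are onto. For (ii), the pairs $(x,v)$ and $(y,v)$ are onto. So no $T_f$ is equivalent to a map in (i), (ii), (iv) or (v).

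Gyotoku [G, §3.2] studied the larger class of maps
$$\big(\phi(x+y),\ \psi(x)-\phi(x+y)\big).\tag{11}$$
He showed that (1) is always solvable for them. He conjectured that those with three independent abelian relations are equivalent to maps in the Koudou–Vallois list.

**Corollary C.** *Up to equivalence, the analytic admissible maps* (11) *with three parameters are exactly* (i)–(iv) *and $H_I^+$ with $\beta=1$. Thus the conjecture is false as stated, and its exceptions are precisely* (i), (ii), (iv) *and $H_I^+$ with $\beta=1$.*

*Proof.* A map (11) has one abelian relation omitting $v$ and another omitting $y$. So $C_4$ and $C_2$ are lines, and §§6.2–6.3 give the stated list.

Conversely, each listed map has relations $a(x)+b(y)=c(u)$ and $\tilde a(x)=\tilde c(u)+d(v)$ with nonvanishing derivatives. This is clear for (i), and follows from the table and (8) for the others. In the coordinates $a,b,\tilde c,d$, the map has the form (11). The invariant above identifies the exceptions. ∎

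Koudou and Vallois asked for all triples $(\mu_X,\mu_Y,f)$ for which $T_f$ preserves independence. Their method requires smooth densities. For analytic $f$ with $f''>0$, our theorems give the answer for arbitrary laws. If $T_f$ is equivalent to some $K_{\rho,\sigma}$, the laws are read off from Theorem B and §6.4. The remaining case is as follows.

**Corollary D.** *Let $f$ be an analytic decreasing bijection of $(0,\infty)$ with $f''>0$, and suppose $T_f$ is not equivalent to any $K_{\rho,\sigma}$. Let $X,Y$ be independent, positive, and not both constant. Then $T_f(X,Y)$ has independent coordinates if and only if, for some $p,q>0$, $Y$ is exponential with rate $p$ and $X$ has density proportional to $|f'(x)|e^{-px-qf(x)}$.*

*Proof.* The map $T_f$ is admissible. As observed in [G], these densities, with $p,q\in\mathbb R$, give a two-dimensional affine space of solutions of (1), in which $V$ has density proportional to $e^{-qv}$. They are integrable exactly when $p,q>0$. By Bol's bound, Theorem A and the invariant above, (1) has no other solutions. By Theorem B, there are no other probability solutions. ∎
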